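\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Stembridge codes and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feichtner--Yuzvinsky basis shows that the Chow ring of a matroid is a permutation representation. This basis exists only for the nested set fans, which are finitely many among the fans supported on the Bergman fan. We prove that the Chow ring of every invariant, regular, unimodular subdivision of a nested set fan is a permutation representation once the grading is forgotten. The main step is local. For any regular unimodular subdivision of an orthant and any group of symmetries, Stanley's local face module has a basis of words on which the group acts by permuting positions, as it does on Stembridge codes. These words are critical points of an invariant polynomial. In particular, every smooth projective symmetric toric modification of projective space has $h$-positive total cohomology.
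\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the permutohedral variety is a permutation representation of $\Sym_n$. Stembridge \cite{Ste92} modeled it by \emph{codes}, which are marked words of length $n$ on which $\Sym_n$ acts by permuting positions, and he asked for a geometric explanation. Stanley asked whether the cohomology of every complete simplicial toric variety with a proper action of a finite group is a permutation representation \cite[Question 11.1]{Ste94}. Here one forgets the grading, as one must already for fans of Weyl chambers.

These questions have led in two directions. Liao \cite{Liao} matched codes with the Feichtner--Yuzvinsky basis \cite{FY} of the Chow ring of the Boolean matroid. The same basis makes the Chow ring of any matroid a permutation representation, which was studied by Angarone, Nathanson and Reiner \cite{ANR}. This approach allows any matroid, but only the fans that come from building sets. On the other hand, Gui, Qin, Shen and Xiong \cite{GQSX} answered Stanley's question for all smooth projective toric varieties. They deform the cohomology to Jacobian algebras of a Laurent polynomial and apply a theorem of Roberts \cite{Rob}. This approach allows any smooth projective fan, but the fan must be complete, and Bergman fans usually are not.

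In this paper we join the two approaches. We show that the Chow ring of any invariant, regular, unimodular subdivision of a nested set fan is a permutation representation (Theorem \ref{Main}). The matroid need not be realizable and the action need not be proper. For uniform matroids and for the matroids of complete graphs, we obtain the result for all invariant quasi-projective unimodular fans with the given support (Corollary \ref{AllFans}).

The Chow ring of a subdivision is assembled from Stanley's \emph{local face modules} \cite{Sta92}. Their characters are given by alternating sums, so no permutation basis is visible. We prove that they have bases of words (Theorem \ref{Local}). The idea of passing to a Jacobian algebra and using Roberts' theorem is due to \cite{GQSX}. The new point is that the resolution of the local face module found by Larson, Payne and Stapledon \cite{LPS} deforms to the Koszul complex of the ordinary partial derivatives of a polynomial on affine space. The critical points therefore lie in $\CC^d$, with the group permuting their coordinates, and they play the role of codes.

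Our results concern total representations. We do not obtain a graded statement, and for a general matroid we do not treat fans that refine no nested set fan. We return to these questions in Section \ref{Further}. All Chow rings have complex coefficients.

\section{Local story: subdivisions of an orthant}

\subsection{Local face modules}\label{SecLocal}

Let $\Gamma$ be a unimodular fan in $\ZZ^d$ with support $\RR^d_{\ge0}$, and let $V(\Gamma)$ be the set of primitive generators of its rays. We say that $\Gamma$ is \emph{regular} if there is a convex function $\varphi$ on $\RR^d_{\ge 0}$ whose domains of linearity are the maximal cones of $\Gamma$. Then
\begin{equation}\label{Convex}
\varphi(u)+\varphi(v)\ge\varphi(u+v),
\end{equation}
with equality exactly when $u$ and $v$ lie in a common cone. Suppose that $G\le\Sym_d$ preserves $\Gamma$. After perturbing, averaging and rescaling, we may assume that $\varphi$ is $G$-invariant and takes integer values on $\NN^d$.

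Let $R(\Gamma)=\bigoplus_{u\in\NN^d}\CC x^u$, where $x^ux^v=x^{u+v}$ if $u$ and $v$ lie in a common cone, and $x^ux^v=0$ otherwise. Since $\Gamma$ is unimodular, this is its Stanley--Reisner ring, graded by $\deg x^v=1$ for $v\in V(\Gamma)$. For $i\in[d]$ and $S\subseteq[d]$, put
\[
\theta_i\coloneqq\sum_{v\in V(\Gamma)}v_ix^v,\qquad
R_S\coloneqq\operatorname{span}\{x^u: u_i>0\text{ for all }i\in S\}.
\]
Each $R_S$ is an ideal, and $\theta_iR_S\subseteq R_{S\cup\{i\}}$.

\begin{defi}
The \emph{local face module} of $\Gamma$ is the graded $G$-module
\[
L(\Gamma)\coloneqq R_{[d]}\Big/\sum_{i=1}^d\theta_iR_{[d]-\{i\}}.
\]
For $d=0$ it is $\CC$.
\end{defi}

The forms $\theta_i$ are a special linear system of parameters in the sense of \cite{Sta92}. Indeed, the generators of each maximal cone are linearly independent, and $\theta_i$ involves only rays with $v_i>0$. Stanley defines the local face module as the image of $R_{[d]}$ in $R(\Gamma)/\langle\theta_1,\ldots,\theta_d\rangle$. The resolution of \cite{LPS} shows that the two definitions agree.

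\begin{prop}[\cite{Sta92},\cite{LPS}]\label{Resolution}
The Hilbert series of $L(\Gamma)$ is the local $h$-polynomial $\ell(\Gamma;q)$. Moreover, the sequence
\[
0\to R_\emptyset\to\bigoplus_{|S|=1}R_S\to\cdots\to\bigoplus_{|S|=d-1}R_S\to R_{[d]}\to L(\Gamma)\to0
\]
is exact, where $R_S\to R_{S\cup\{i\}}$ is multiplication by $\pm\theta_i$ with the usual Koszul sign.
\end{prop}

\subsection{Critical points of invariant polynomials}

For $f\in\CC[z_1,\ldots,z_d]$ and $p\in\CC^d$, let $J_p(f)$ be the localization at $p$ of the \emph{Jacobian algebra} $\CC[z]/\langle\partial_1f,\ldots,\partial_df\rangle$. The following is Roberts' theorem in the case of a permutation action. We include a proof because we need the resulting $G$-set to lie in $\CC^d$.

\begin{lem}[\cite{Rob}]\label{Roberts}
Let $G\le\Sym_d$, let $f$ be a $G$-invariant polynomial, and let $Z$ be a $G$-stable finite set of isolated critical points of $f$. There is a $G$-stable finite set $Z'\subset\CC^d$ such that
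\[
\bigoplus_{p\in Z}J_p(f)\cong_G\CC Z'.
\]
\end{lem}

\begin{proof}
Let $\mathcal P$ be the space of invariant polynomials of degree at most $3|G|$. Let $p\in\CC^d$ have stabilizer $H$. By interpolating on the orbit of $p$ and averaging, we see that every $H$-invariant $2$-jet at $p$ is the jet of some $g\in\mathcal P$.

It follows that the condition that $p$ is a critical point of $f+g$ defines an affine subspace of $\mathcal P$ of codimension $\dim(\CC^d)^H$. On this subspace the Hessian of $f+g$ at $p$ runs through all $H$-invariant symmetric matrices. The identity matrix is one of them, so degeneracy of the Hessian is one further condition. The points with stabilizer $H$ lie in $(\CC^d)^H$, and there are finitely many $H$. Hence the $g$ for which $f+g$ has a degenerate critical point lie in a proper closed subvariety of $\mathcal P$. Fix $g$ outside it. For all small $\varepsilon\ne0$, every critical point of $f+\varepsilon g$ is then nondegenerate.

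Let $U$ be a union of disjoint small balls of equal radius centered at the points of $Z$, whose closures contain no other critical point of $f$. Let $D$ be a small disc about $0$. The equations $\partial_i(f+\varepsilon g)=0$ define an analytic subspace of $U\times D$ that is finite over $D$. It is a complete intersection of dimension one, so it is flat over $D$. The direct image of its structure sheaf is thus a $G$-equivariant vector bundle on $D$, and all of its fibers are isomorphic $G$-modules. The fiber at $0$ is $\bigoplus_{p\in Z}J_p(f)$. The fiber at $\varepsilon\neq0$ is the space of functions on the set $Z'$ of critical points of $f+\varepsilon g$ in $U$.
\end{proof}

\subsection{Codes for local face modules}

A \emph{set of codes} for $G\le\Sym_d$ is a finite set of words of length $d$ in the positive integers that is stable under the action of $G$ on positions. Any $G$-stable finite subset of $\CC^d$ becomes a set of codes when we number the complex numbers that occur as coordinates.

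\begin{thm}\label{Local}
Let $\Gamma$ be a regular unimodular subdivision of $\RR^d_{\ge0}$ preserved by $G\le\Sym_d$. There is a set of codes $\cC(\Gamma)$ such that $L(\Gamma)\cong_G\CC\,\cC(\Gamma)$.
\end{thm}

\begin{proof}
We may assume $d\ge1$. Let $\cO=\CC[[t]]$, and let $\KK$ be an algebraic closure of $\CC((t))$. Choose $\varphi$ invariant and integral, and put
\[
X^u\coloneqq t^{\varphi(u)}z^u,\qquad
P\coloneqq\bigoplus_{u\in\NN^d}\cO X^u\subset\KK[z],\qquad
W\coloneqq\sum_{v\in V(\Gamma)}X^v.
\]
By (\ref{Convex}), $P$ is a subring and $P/tP\cong R(\Gamma)$. By unimodularity it is generated over $\cO$ by the $X^v$ with $v\in V(\Gamma)$, so it is Noetherian. Let $P_S$ be the ideal spanned by the $X^u$ with $u_i>0$ for all $i\in S$. The element
\[
\Theta_i\coloneqq z_i\partial_iW=\sum_{v\in V(\Gamma)}v_iX^v
\]
lifts $\theta_i$ and multiplies $P_S$ into $P_{S\cup\{i\}}$. We obtain a complex $(K^\bullet,\delta)$ of free $\cO$-modules, with $K^j=\bigoplus_{|S|=j}P_S$, that lifts the complex in Proposition \ref{Resolution}. Its top cohomology
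\[
Q\coloneqq P_{[d]}\Big/\sum_{i=1}^d\Theta_iP_{[d]-\{i\}}
\]
is a finitely generated $P$-module with a compatible $G$-action, and $Q/tQ\cong_GL(\Gamma)$.

We first show that $t$ is not a zero divisor on $Q$. Suppose that $ty=\delta w$ with $y\in K^d$ and $w\in K^{d-1}$. Then $w$ is a cycle modulo $t$. By Proposition \ref{Resolution} we can write $w=\delta w'+tw''$, and so $y=\delta w''$.

Next let $I=\bigcap_{m\ge0}t^mQ$ and $\overline Q=Q/I$. The $\cO$-module $\overline Q$ is $t$-adically separated, and $\overline Q/t\overline Q\cong L(\Gamma)$ is finite dimensional. Since $\cO$ is complete, $\overline Q$ is finitely generated over $\cO$ \cite[Theorem 8.4]{Mat}. If $ty\in I$, then $y\in I$ by the previous paragraph. So $\overline Q$ is free of finite rank. The trace of an element of $G$ on $\overline Q$ is a sum of roots of unity, hence a constant in $\cO$. Therefore
\begin{equation}\label{SameChar}
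L(\Gamma)\text{ and }\overline Q\otimes_\cO\KK\text{ have the same character.}
\end{equation}

We now identify the second module. We have $P_S\otimes\KK=\big(\prod_{i\in S}z_i\big)\KK[z]$, and so
\[
\Theta_iP_{[d]-\{i\}}\otimes\KK=z_1\cdots z_d\,(\partial_iW)\,\KK[z].
\]
Division by the invariant monomial $z_1\cdots z_d$ identifies $Q\otimes\KK$ equivariantly with the Jacobian algebra $J=\KK[z]/\langle\partial_1W,\ldots,\partial_dW\rangle$. The submodule $I\otimes\KK$ becomes a $G$-stable ideal $\mathfrak a$ such that $J/\mathfrak a=\overline Q\otimes\KK$ is finite dimensional. Let $Z\subset\KK^d$ be the zero set of $\mathfrak a$.

By Krull's intersection theorem \cite[Theorem 8.9]{Mat}, there is an $a\in P$ with $(1-ta)I=0$. The element $1-ta$ acts invertibly on $\overline Q$, because it is the identity modulo $t$. So it vanishes at no point of $Z$, and the localization of $\mathfrak a$ at each $p\in Z$ is zero. Hence the points of $Z$ are isolated critical points of $W$, and
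\[
\overline Q\otimes\KK\cong_G\bigoplus_{p\in Z}J_p(W).
\]

Finally, $\KK$ is algebraically closed of characteristic zero and has the cardinality of $\CC$, so it is isomorphic to $\CC$ as a field. By Lemma \ref{Roberts}, the character of $\overline Q\otimes\KK$ is that of a set of codes. Its values are integers, so they do not depend on the field isomorphism. The theorem follows from (\ref{SameChar}).
\end{proof}

\begin{exa}
Let $\Gamma$ be the star subdivision of $\RR^3_{\ge0}$ at $(1,1,1)$, with $\varphi(u)=-\min_iu_i$. Then $W=z_1+z_2+z_3+t^{-1}z_1z_2z_3$ has the two critical points $\pm\sqrt{-t}\,(1,1,1)$. They match the two Stembridge codes $1\hat11$ and $11\hat1$ of length $3$ with no letter $0$.
\end{exa}

\begin{exa}
Let $\Gamma$ have the rays $(1,0),(2,1),(1,1),(1,2),(0,1)$, so that $\ell(\Gamma;q)=3q$. We may take
\[
W=z_1+z_2+t^{-3}z_1z_2+t^{-4}z_1z_2(z_1+z_2).
\]
There are four critical points, with leading terms
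\[
(-t^3,-t^3),\qquad(-t,t^3),\qquad(t^3,-t),\qquad(-t/3,-t/3).
\]
The last one is not in $Z$, since $X^{(1,1)}$ takes a value there that is not integral over $\cO$. The other three give a fixed word and an exchanged pair of words. Thus the passage from $Q$ to $\overline Q$ cannot be omitted.
\end{exa}

\section{Matroid story: Bergman fans}

\subsection{Chow rings of subdivisions}

Let $\Sigma$ be a pure unimodular fan in a lattice $N$, with ray generators $e_\rho$ and Stanley--Reisner ring $R(\Sigma)$. Its \emph{Chow ring} is
\[
A(\Sigma)\coloneqq R(\Sigma)\Big/\Big\langle\sum_\rho\langle m,e_\rho\rangle x_\rho: m\in N^*\Big\rangle.
\]
For $\sigma\in\Sigma$, the cones containing $\sigma$ project to a unimodular fan $\Sigma/\sigma$ in $N/(N\cap\operatorname{span}\sigma)$, the \emph{star} of $\sigma$.

Let $\Sigma'$ be a unimodular subdivision of $\Sigma$. The generators of $\sigma\in\Sigma$ identify $\sigma$ with an orthant, and $\Sigma'$ restricts to a subdivision $\Gamma_\sigma$ of it. We call $\Sigma'$ a \emph{regular subdivision} if each $\Gamma_\sigma$ is regular. This holds when $\Sigma'$ is \emph{quasi-projective}, that is, a subfan of the normal fan of a polytope.

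The following is an equivariant form of the decomposition theorem for simplicial fans; compare \cite{BBFK},\cite{BL}.

\begin{prop}\label{Decomposition}
Let a finite group $G$ act on $N$ preserving $\Sigma$ and $\Sigma'$. Then
\[
A(\Sigma')\cong\bigoplus_{\sigma\in\Sigma}L(\Gamma_\sigma)\otimes A(\Sigma/\sigma)
\]
as graded $G$-modules, where $G$ permutes the summands as it permutes the cones.
\end{prop}

\begin{proof}
As in Section \ref{SecLocal}, $R(\Sigma')$ has a basis $x^u$ indexed by the lattice points of the support. Write $u=\sum_\rho u_\rho e_\rho$, using the rays of the smallest cone of $\Sigma$ that contains $u$, and set $u_\rho=0$ for the other rays. Let $R_\sigma^\circ$ be the span of the $x^u$ for which this smallest cone is $\sigma$. Put $\theta_\rho=\sum_{v\in V(\Sigma')}v_\rho x^v$. Every cone of $\Sigma'$ lies in a cone of $\Sigma$, so $x_\rho\mapsto\theta_\rho$ defines a ring homomorphism $R(\Sigma)\to R(\Sigma')$. It carries the linear forms that define $A(\Sigma)$ to those that define $A(\Sigma')$.

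The module $L(\Gamma_\sigma)$ is a quotient of $R_\sigma^\circ$. For one $\sigma$ in each orbit, lift it to a graded subspace $\widetilde L_\sigma\subseteq R^\circ_\sigma$ that is stable under the stabilizer $G_\sigma$. Transport this lift along the orbit. Let $R(\Sigma)_\sigma$ be the quotient of $R(\Sigma)$ by the monomials whose rays do not lie in a common cone with $\sigma$. These monomials annihilate $R^\circ_\sigma$, so multiplication gives an equivariant map of $R(\Sigma)$-modules
\[
\Psi:\bigoplus_{\sigma\in\Sigma}\widetilde L_\sigma\otimes R(\Sigma)_\sigma\longrightarrow R(\Sigma').
\]

Let $\mathfrak n$ be the ideal of $R(\Sigma')$ generated by the $\theta_\rho$. Consider one of the products $\theta_\rho x^u$ that define $L(\Gamma_\sigma)$. Its values in $R(\Gamma_\sigma)$ and in $R(\Sigma')$ differ by an element of $\sum_{\tau\supsetneq\sigma}R^\circ_\tau$. Hence
\[
R^\circ_\sigma\subseteq\widetilde L_\sigma+\mathfrak n+\sum_{\tau\supsetneq\sigma}R^\circ_\tau.
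\]
By descending induction on $\sigma$, we get $R(\Sigma')=\mathfrak n+\sum_\sigma\widetilde L_\sigma$. By the graded Nakayama lemma, $\Psi$ is surjective.

Stanley's formula \cite[Theorem 3.2]{Sta92} reads
\[
h(\Sigma';q)=\sum_{\sigma\in\Sigma}\ell(\Gamma_\sigma;q)\,h(\Sigma/\sigma;q).
\]
After division by $(1-q)^{\dim\Sigma}$, it says that the source and target of $\Psi$ have the same Hilbert series. So $\Psi$ is an isomorphism.

Now take quotients by the linear forms from $N^*$. In $R(\Sigma)_\sigma$ these eliminate the variables of $\sigma$ and leave the forms from $\sigma^\perp$, so the quotient is $A(\Sigma/\sigma)$.
\end{proof}

\subsection{Subdivisions of nested set fans}

Let $M$ be a loopless matroid on $E$. We use the notions of building set and nested set from \cite{FY}. Let $\cG$ be a building set of the lattice of flats with $E\in\cG$. For $F\subseteq E$ write $e_F=\sum_{i\in F}e_i$. The \emph{nested set fan} $\Sigma_{M,\cG}$ in $\ZZ^E/\ZZ e_E$ consists of the cones $\RR_{\ge0}\{e_F:F\in\mathcal N\}$, where $\mathcal N\subseteq\cG-\{E\}$ is nested. It is pure and unimodular, and it has the same support as the Bergman fan of $M$ \cite{FY},\cite{FS}.

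\begin{prop}[\cite{FY}]\label{FYbasis}
Put $x_E=-\sum_{i\in F\ne E}x_F$ for any $i\in E$. Then $A(\Sigma_{M,\cG})$ has the basis
\[
\Big\{\prod_{F\in\mathcal N}x_F^{a_F}:\ \mathcal N\subseteq\cG\text{ nested},\ 1\le a_F<\operatorname{rk}F-\operatorname{rk}F'\Big\},
\]
where $F'$ is the join of the members of $\mathcal N$ strictly below $F$.
\end{prop}

The stars of a nested set fan are products of nested set fans (see \cite{BDF},\cite{BEPV}). Precisely, if $\sigma$ is the cone of $\mathcal N$, then there is a canonical isomorphism
\begin{equation}\label{Star}
\Sigma_{M,\cG}/\sigma\cong\prod_{F\in\mathcal N\cup\{E\}}\Sigma_{(M|F)/F',\,\cG_F},
\end{equation}
where $\cG_F=\{F'\vee H:H\in\cG,\ H\subseteq F\}-\{F'\}$ is the induced building set of the interval $[F',F]$.

\begin{thm}\label{Main}
Let $G$ be a group of automorphisms of $M$ that preserves $\cG$. Let $\Sigma'$ be a $G$-stable regular unimodular subdivision of $\Sigma_{M,\cG}$. Then $A(\Sigma')$ is a permutation representation of $G$.
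\end{thm}

\begin{proof}
Let $\Sigma=\Sigma_{M,\cG}$ and $\sigma\in\Sigma$. By (\ref{Star}) and Proposition \ref{FYbasis}, $A(\Sigma/\sigma)$ has a basis of tensor products of Feichtner--Yuzvinsky monomials. The group $G_\sigma$ permutes the factors of (\ref{Star}) through isomorphisms of matroids with building sets, so it permutes this basis. It also acts on $\sigma$ by permuting the generators, so $L(\Gamma_\sigma)$ is a permutation representation of $G_\sigma$ by Theorem \ref{Local}. Proposition \ref{Decomposition} gives
\[
A(\Sigma')\cong_G\bigoplus_{\sigma}\operatorname{Ind}_{G_\sigma}^G\big(L(\Gamma_\sigma)\otimes A(\Sigma/\sigma)\big),
\]
with $\sigma$ running over orbit representatives. Tensor products and induction preserve permutation representations.
\end{proof}

\begin{rem}
The basis is indexed by triples: a nested set, a code whose positions are the members of the nested set, and a Feichtner--Yuzvinsky monomial of the star. When $\Sigma'=\Sigma_{M,\cG}$, only the empty nested set carries a code, and we recover Proposition \ref{FYbasis}. Theorem \ref{Local} is needed exactly at the cones whose rays are moved by their stabilizer. There are no such cones for the maximal building set, so the theorem says most when $\cG$ is small.
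\end{rem}

For some matroids every fan with the right support is a subdivision.

\begin{lem}\label{Coarsest}
Let $\Sigma$ be a pure fan of positive dimension in which every cone of codimension one lies in at least three maximal cones. Then every fan $\Sigma'$ with the same support subdivides $\Sigma$.
\end{lem}

\begin{proof}
Let $\tau$ be a maximal cone of $\Sigma'$. Its relative interior is open in the support, so $\dim\tau=\dim\Sigma$ and the support is a manifold along it. The support is not a manifold at any point of a cone of $\Sigma$ of codimension one. So the relative interior of $\tau$ avoids these cones. Being connected, it lies in a single maximal cone of $\Sigma$.
\end{proof}

\begin{cor}\label{AllFans}
Let $M$ be a uniform matroid of rank $r$ on $n$ elements with $2\le r<n$, or the matroid of the complete graph $K_n$ with $n\ge3$. Let $G$ be a group of automorphisms of $M$. Then the Chow ring of every $G$-stable quasi-projective unimodular fan with the support of the Bergman fan of $M$ is a permutation representation of $G$.
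\end{cor}

\begin{proof}
Take the minimal building set. For the uniform matroid, the cones are spanned by at most $r-1$ of the $e_i$, so a cone of codimension one lies in $n-r+2\ge3$ maximal cones. For $K_n$, the nested sets are the rooted trees with leaves $1,\ldots,n$ in which each internal vertex has at least two children. A cone of codimension one has a single vertex with three children, which can be resolved in three ways. Now apply Lemma \ref{Coarsest} and Theorem \ref{Main}.
\end{proof}

The omitted case $r=n$ follows from \cite{GQSX}.

\subsection{Back to Stembridge codes}

Let $1\le r\le n$. Let $\Sigma_{r,n}$ be the fan in $\ZZ^n/\ZZ e_{[n]}$ whose cones are spanned by $\{e_i:i\in S\}$ for $|S|<r$. It is a nested set fan of the uniform matroid of rank $r$, and $\Sigma_{n,n}$ is the fan of $\mathbb P^{n-1}$. In this case the whole basis consists of marked words.

\begin{thm}\label{Words}
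Let $\Sigma'$ be a regular unimodular subdivision of $\Sigma_{r,n}$ preserved by $G\le\Sym_n$. Then $A(\Sigma')$ is isomorphic to the permutation representation on a finite set of pairs $(\alpha,j)$. Here $\alpha$ is a word of length $n$ over $\NN$, the mark $j$ is a nonnegative integer, and $G$ acts by permuting the positions of $\alpha$. If $G=\Sym_n$, then the Frobenius characteristic of $A(\Sigma')$ is $h$-positive.
\end{thm}

\begin{proof}
The star of the cone of $S$ is $\Sigma_{r-|S|,n-|S|}$. Its linear relations identify all the variables, so its Chow ring is $\CC[x]/\langle x^{r-|S|}\rangle$ with the trivial action. For one $S$ in each orbit, choose a set of codes $\cC(\Gamma_S)$ for $G_S$ by Theorem \ref{Local}, and transport it along the orbit. Extend each code to a word on $[n]$ by writing $0$ outside $S$, and pair it with each $j$ in the range $0\le j<r-|S|$. Proposition \ref{Decomposition} gives the first claim. The second follows because the stabilizer of a word in $\Sym_n$ is a Young subgroup.
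\end{proof}

In particular, the total cohomology of any smooth projective toric variety with an $\Sym_n$-equivariant birational toric morphism to $\mathbb P^{n-1}$ is a sum of Young permutation modules.

\begin{exa}
The permutohedral fan is the barycentric subdivision of $\Sigma_{n,n}$. For $n=3$, the sets $\cC(\Gamma_S)$ have $1,0,1$ elements for $|S|=0,1,2$. The resulting pairs are
\[
(000,0),\quad(000,1),\quad(000,2),\quad(110,0),\quad(101,0),\quad(011,0).
\]
As an $\Sym_3$-set, this is the set of six Stembridge codes of length $3$. The stellohedral fan subdivides $\Sigma_{n+1,n+1}$, with $\Sym_n$ fixing one position. So Theorem \ref{Words} also applies to it and to all of its symmetric regular unimodular subdivisions.
\end{exa}

\section{Further work}\label{Further}

The deformation in Theorem \ref{Local} does not preserve degrees, so our codes come without an analog of Stembridge's index. It would be interesting to know when each graded piece of $L(\Gamma)$ is a permutation representation.

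For a general matroid, the Bergman fan also supports fans that refine no nested set fan. We do not know whether Corollary \ref{AllFans} holds for every matroid.

Finally, the permutohedral variety is a Lusztig variety, and Haiman's conjecture \cite{Hai} predicts that the intersection cohomology of every regular semisimple Lusztig variety of type $A$ is a graded sum of Young permutation modules. The coefficients of hook shape were treated by McNulty \cite{McN}. The methods of this paper do not reach that conjecture.

\end{document}
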